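\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\stackrel{\mathcal{D}}{\rightarrow}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\slp}{sl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Extremal Types for Tail Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Papastathopoulos, Strokorb, Tawn and Butler showed that a Markov chain started from an extreme state converges, after location and scale norming, to a tail chain. They impose one hypothesis for each time step, and their limit involves unspecified update functions. We show that the hypothesis for the first update is enough, and that it forces the limit to be a linear or an exponential autoregression of order one. For stochastically monotone Feller chains with a continuous one-step limit, we determine all tail chains without any assumption on the norming functions. For these chains the single hypothesis is also necessary, apart from a case of complete dependence. No such classification holds for arbitrary kernels: every process with non-degenerate margins is the tail chain of a stationary Markov chain with exponential margins.
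\end{abstract}

\section{Introduction}

The states that follow a very large value of a Markov chain are described by a limit process, the \emph{tail chain}. Statistical models for extreme episodes are built on this limit, so it matters which limits can occur and for which chains. For sample maxima, these two questions are answered by the extremal types theorem and by the description of the domains of attraction. This paper studies them for tail chains.

For asymptotically dependent chains the tail chain is a random walk on a suitable scale \citep{Smith92,Perfekt94,RZ13,JS14}. \citet{KS15} treated asymptotic independence by means of a regularly varying scale norming, and found an exponential autoregression. \citet{PSTB}, henceforth PSTB, allowed location and scale normings as in \citet{HT04}, which brings in the Gaussian copula and many other models. Their main theorem gives a limit of the form
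\begin{equation}\label{eq:update}
M_{t+1}=\psi^a_t(M_t)+\psi^b_t(M_t)\,\eps_t .
\end{equation}
The existence of normings and of continuous update functions $\psi^a_t,\psi^b_t$ is assumed separately for each $t$. The theorem has since been extended to higher-order chains \citep{PCT} and to decomposable graphical models \citep{CP}. These papers also give sufficient conditions, and they compute the update functions for particular classes of normings. The closest converse results known to us concern one transition and a norming by the threshold. There, extended regular variation of the norming functions is necessary and sufficient \citep{HR07,RZ14}. That condition controls the normings on intervals determined by the marginal distribution. For a tail chain they must be controlled on intervals determined by the kernel itself.

We prove three results. Theorem~\ref{thm:types} obtains the conclusions of Theorems~1 and~2 of PSTB from their hypotheses at $t=1$ alone, and it identifies the limit. Up to an affine change of each coordinate, \eqref{eq:update} must read
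\begin{equation}\label{eq:twofamilies}
M_{t+1}=rM_t+\eps_t\qquad\text{or}\qquad M_{t+1}=|M_t|^r\eps_t
\end{equation}
for a constant $r$. Theorem~\ref{thm:monotone} is a converse for stochastically monotone chains, in which nothing is assumed about the normings or about the form of the limit. Theorem~\ref{thm:universal} shows that the converse is false for general kernels, because then every process is a tail chain.

The reason for \eqref{eq:twofamilies} is time homogeneity. The hypothesis on the normings holds at every large state, in particular at the state reached after one step. This gives a functional equation in the affine group. Equations of a similar kind describe the limits in Beurling regular variation \citep{BO14,Ost15}.

\textbf{Organization of the paper.} Section~\ref{sec:results} contains the classification and its converse, and Section~\ref{sec:examples} illustrates them. Section~\ref{sec:extensions} shows what happens when the assumptions of the converse are removed. The theorems are proved in Section~\ref{sec:proofs}.

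\textbf{Some notation.} Let $G$ be the group of maps $x\mapsto\alpha+\beta x$ with $\beta>0$, and let $\overline G$ also contain the constant maps, $\beta=0$. Both are topologized as subsets of $\RR^2$. We write $fx$ for $f(x)$, $fh$ for the composition, and $\slp f=\beta$ for the slope. A \emph{flow} is a non-trivial one-parameter subgroup $(h_s)_{s\in\RR}$ of $G$. Thus $h_sx=x+cs$ or $h_sx=p+e^{cs}(x-p)$, with $c\ne0$. A \emph{norming} is a measurable map $g:\RR\to G$, that is, $g(v)x=a(v)+b(v)x$ with $b(v)>0$. Normings $g,\tilde g$ are \emph{equivalent} if $g(v)^{-1}\tilde g(v)\to\id$. For a distribution $K$, the interior of the convex hull of its support is $I(K)$. Convergence in distribution is denoted by $\wk$. Unspecified limits are taken as $v\uparrow\infty$.

\section{Statement of theoretical results}\label{sec:results}

Let $\{X_t:t=0,1,\dots\}$ be a homogeneous Markov chain on $\RR$ with kernel $\pi$, started from $X_0=v$ unless stated otherwise. We say that it \emph{has the tail chain} $\{M_t:t=1,2,\dots\}$ if each $M_t$ is non-degenerate and there are normings $g_t(v)x=a_t(v)+b_t(v)x$ with
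\begin{equation}\label{eq:tail}
\big(g_1(v)^{-1}X_1,\dots,g_t(v)^{-1}X_t\big)\wk(M_1,\dots,M_t),\qquad t=1,2,\dots.
\end{equation}
The limit is not required to be Markov. By the convergence of types theorem, it is unique up to replacing each $M_t$ by $f_tM_t$ with $f_t\in G$. Processes related in this way have the same \emph{type}.

\begin{remark}\label{rk:threshold}
PSTB condition on $X_0>u$. Their assumption $\mathbf F_0$ is that $X_0$ is unbounded above and that $(X_0-u)/\sigma(u)$, given $X_0>u$, converges in distribution to some $E_0$. Under this assumption \eqref{eq:tail} implies their conclusion
\[
\Big(\frac{X_0-u}{\sigma(u)},\frac{X_1-a_1(X_0)}{b_1(X_0)},\dots,\frac{X_t-a_t(X_0)}{b_t(X_0)}\Big)\,\Big|\,X_0>u\ \wk\ (E_0,M_1,\dots,M_t)
\]
as $u\uparrow\infty$, with $E_0$ independent of $\{M_t\}$. Indeed, given $X_0=v$, the expectation of a bounded continuous function of the last $t$ coordinates is close to its limit, uniformly in $v>u$.
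\end{remark}

Throughout we use the one-step assumption of PSTB.

\begin{description}[wide=0\parindent]
\item[Assumption A1] \emph{(convergence of one transition)}\\
There are a norming $g(v)x=a(v)+b(v)x$ and a non-degenerate distribution $K$ on $\RR$ such that $g(v)^{-1}X_1\wk K$.
\end{description}

\paragraph{First case -- One condition on the norming functions}

\begin{description}[wide=0\parindent]
\item[Assumption U] \emph{(existence of the first update)}\\
There are an open interval $I$ with $K(I)=1$, a norming $g_2$ and a continuous map $\lambda:I\to G$ such that $g(v)x\to\infty$ for $x\in I$, and
\[
g_2(v)^{-1}\,g\big(g(v)x\big)\to\lambda(x)\qquad\text{uniformly on compact subsets of }I.
\]
\end{description}
With $\lambda(x)y=\psi^a(x)+\psi^b(x)y$, the last condition reads
\[
\frac{a(a(v)+b(v)x)-a_2(v)}{b_2(v)}\to\psi^a(x),\qquad
\frac{b(a(v)+b(v)x)}{b_2(v)}\to\psi^b(x)>0 .
\]

\begin{theorem}\label{thm:types}
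Under assumptions \textbf{A1} and \textbf{U} the Markov chain has a tail chain. More precisely, replace $g(v)$ by $g(v)f$ for a suitable $f\in G$, and $K,I$ by their images under $f^{-1}$. Then \eqref{eq:tail} holds with
\[
g_t(v)=g\big(m^{\circ(t-1)}(v)\big),\qquad m(v)=g(v)x_0,
\]
where $m^{\circ n}$ is the $n$th iterate of $m$, and where $x_0\in I$ and the limit are of one of the following kinds:
\begin{enumerate}[label={\upshape(\Roman*)}]
\item $x_0=0$ and $M_{t+1}=rM_t+\eps_t$, with $r\in\RR$;
\item $x_0=1$, $I\subset(0,\infty)$ and $M_{t+1}=M_t^{\,r}\,\eps_t$, with $r\neq0$;
\item $x_0=-1$, $I\subset(-\infty,0)$ and $M_{t+1}=|M_t|^r\eps_t$, with $r\ne0$.
\end{enumerate}
Here $M_1,\eps_1,\eps_2,\dots$ are independent with distribution $K$.
\end{theorem}

\begin{remark}
Assumption \textbf{A2} of PSTB at $t=1$ is \textbf{U} with $I=\RR$. So Theorem~\ref{thm:types} contains their Theorem~1, dispenses with its hypotheses for $t\ge2$, and shows that its limit is always of type (I). Their assumptions \textbf{B1} and \textbf{B2}\,(a),\,(b) at $t=1$ give \textbf{A1} and \textbf{U} with $I=(0,\infty)$ and $a=a_2=0$. So their Theorem~2 is contained as well, without \textbf{B2}\,(c). In both theorems, any dependence of the transitions of the tail chain on $t$ can be removed by a change of norming.
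\end{remark}

\paragraph{Second case -- Monotone chains with arbitrary norming functions}

\begin{description}[wide=0\parindent]
\item[Assumption M] \emph{(monotonicity and continuity at high levels)}\\
On some half-line $[v_*,\infty)$ the map $v\mapsto\pi(v,\cdot)$ is weakly continuous and stochastically non-decreasing. Moreover, $X_1\to\infty$ in probability.
\end{description}

Call $(M_1,M_2)$ a \emph{two-step limit} if $M_2$ is non-degenerate and $(g(v)^{-1}X_1,g_2(v)^{-1}X_2)\wk(M_1,M_2)$ for some norming $g_2$.

\begin{theorem}\label{thm:monotone}
Suppose that assumptions \textbf{M} and \textbf{A1} hold and that $K$ is continuous.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The following statements are equivalent.
\begin{enumerate}[label={\upshape(\alph*)}]
\item There is a tail chain in which $M_2$ is not a function of $M_1$.
\item There is a two-step limit in which $M_2$ is not a function of $M_1$.
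\item Assumption \textbf{U} holds with $I=I(K)$.
\end{enumerate}
The tail chain is then of type {\upshape(I)} with $r\ge0$ or of type {\upshape(II)} with $r>0$.
\item If $r>0$ in {\upshape(i)}, there are an increasing homeomorphism $T:\RR\to(0,\infty)$ and a function $B$, regularly varying with index $r$, such that $T(X_1)/B(T(v))$ has a non-degenerate limit distribution on $(0,\infty)$.
\item If $r>1$ in {\upshape(i)}, or if there is a two-step limit in which $M_2$ is a function of $M_1$, then $\pi(v,(v,\infty))\to1$.
\item A tail chain in which $M_2$ is a function of $M_1$ has the type of the constant chain $M_t=M_1$.
\end{enumerate}
\end{theorem}

Parts (i) and (iv) list all tail chains of such Markov chains. Parts (i) and (iii) give the following criterion.

\begin{corollary}\label{cor:criterion}
Suppose in addition that $\liminf\pi(v,(v,\infty))<1$. Then a tail chain exists if and only if a two-step limit exists, and if and only if \textbf{U} holds on $I(K)$. Up to type, the tail chain is
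\[
M_{t+1}=rM_t+\eps_t\quad(0\le r\le1)\qquad\text{or}\qquad M_{t+1}=M_t^{\,r}\,\eps_t\quad(0<r\le 1,\ M_1,\eps_t>0).
\]
\end{corollary}

\begin{remark}
For a stationary chain that is unbounded above, the extra condition can fail only under complete tail dependence, $\Pr(X_1>u\mid X_0>u)\to1$. Part (ii) of Theorem~\ref{thm:monotone} says that $\{T(X_t)\}$ satisfies the kernel assumption of \citet{KS15}. So, for $r>0$, their scale normings and the affine normings of PSTB differ by a change of margins, which depends on the kernel.
\end{remark}

\section{Examples}\label{sec:examples}

\begin{example}\emph{(Standard normings)}\\
If $a(v)=\alpha v$ and $b(v)=v^\beta$ with $\alpha>0$ and $\beta<1$, then \textbf{U} holds on $\RR$ and gives type (I) with $r=\alpha^{1-\beta}$. The non-homogeneous chain $M_{t+1}=\alpha M_t+\alpha^{t\beta}\eps_t$ of PSTB takes this form when $M_t$ is divided by $\alpha^{(t-1)\beta}$. The Gaussian copula with correlation $\rho\in(0,1)$ and exponential margins satisfies \textbf{M}. It has $\alpha=\rho^2$ and $\beta=1/2$, so $r=\rho$. If $a=0$, $K((0,\infty))=1$ and $b$ is regularly varying with index $r>0$, we obtain type (II).
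\end{example}

\begin{example}\emph{(Every case of Theorem~\ref{thm:types} occurs)}\\
Fix a type and a value of $r$. According to the type, let $J$ be $\RR$, $(0,\infty)$ or $(-\infty,0)$, and let $\lambda(x)y$ be $rx+y$ or $|x|^ry$. Choose compact intervals $C_n\uparrow J$ containing $x_0$, with $\lambda(x)y\in C_{n+1}$ for $x,y\in C_n$. Choose $f_n\in G$ with $f_nC_n\subset(n,n+1)$. For $v\in[n,n+1)$ put $g(v)=f_{n+1}\lambda(x)$, where $x=f_n^{-1}v$ if this point lies in $C_n$, and $x=x_0$ otherwise. Then
\[
g(g(v)y)=f_{n+2}\,\lambda(\lambda(x)y)=g(g(v)x_0)\,\lambda(y),\qquad y\in C_n .
\]
Hence $X_{t+1}=g(X_t)\eps_t$ satisfies \textbf{A1} and \textbf{U} for any non-degenerate i.i.d.\ innovations in $J$, and it has the prescribed tail chain.
\end{example}

\begin{example}\emph{(Complete dependence)}\\
Let the $\eps_t$ be independent and uniform on $(0,1)$. For $X_{t+1}=2X_t+e^{-X_t}\eps_t$ we have $(X_t-2^tv)/(2^{t-1}e^{-v})\to\eps_0$, so the constant tail chain occurs. The chain $X_{t+1}=e^{X_t}+\eps_t$ has the two-step limit $(\eps_0,e^{\eps_0})$, and by Theorem~\ref{thm:monotone}\,(iv) it has no tail chain. Thus the extra condition in Corollary~\ref{cor:criterion} is needed.
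\end{example}

\section{Extensions}\label{sec:extensions}

\subsection{Removing one assumption}

Each of the next three chains violates just one hypothesis of Theorem~\ref{thm:monotone}, and has a tail chain outside its list.

\begin{example}\emph{(A discontinuous kernel)}\\
Let $X_{t+1}=\lfloor X_t\rfloor+\eps_t$ with standard normal $\eps_t$. Subtracting $\lfloor v\rfloor$ gives the tail chain $M_{t+1}=\lfloor M_t\rfloor+\eps_t$. Here $M_1$ has full support and $\EE(M_2\mid M_1)$ is not affine.
\end{example}

\begin{example}\emph{(A non-monotone kernel)}\\
With the same $\eps_t$, let $X_{t+1}=\log\max(X_t,1)+(2+\sin X_t^2)\eps_t$. By the Riemann--Lebesgue lemma, $X_1^2$ modulo $2\pi$ is asymptotically uniform and independent of $\eps_0$. Subtracting iterated logarithms of $v$ therefore gives a tail chain of independent variables. The variable $M_1$ is normal. The variable $M_2$ is not, being distributed as $(2+\sin\Theta)\eps_1$ with an independent uniform angle $\Theta$.
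\end{example}

\begin{example}\emph{(A limit $K$ with atoms)}\\
Let $X_{t+1}=(\log\max(X_t,e))^{(1+\eps_t)/2}$, with $\eps_t$ uniform on $\{0,1\}$. Dividing by iterated logarithms of $v$ gives $M_1=\eps_0$ and $M_{t+1}=\eps_t(1+\eps_{t-1})/2$. The two conditional distributions of $M_2$ given $M_1$ have supports $\{0,1/2\}$ and $\{0,1\}$. They are related by a dilation about a point of their support, which is impossible in types (I)--(III).
\end{example}

\subsection{Arbitrary kernels}

Without \textbf{U} or \textbf{M} there is no restriction on the limit, even for stationary chains on the usual marginal scale.

\begin{theorem}\label{thm:universal}
Let $\{M_t:t=1,2,\dots\}$ be any real-valued process with non-degenerate margins. There is a Markov kernel that preserves the standard exponential distribution and has $\{M_t\}$ as its tail chain. The normings can be chosen so that $g_t(v)x\to\infty$ for all $t$ and all $x\in\RR$.
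\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:results}}

We use the auxiliary Lemmas~\ref{lem:innov}--\ref{lem:version} of Section~\ref{sec:aux}. We also use the extended continuous mapping theorem \citep[Theorem~18.11]{vdV}: if $Z_n\wk Z$, and $\varphi_n(z_n)\to\varphi(z)$ whenever $z_n\to z$ with $z$ in a set that carries $Z$, then $\varphi_n(Z_n)\wk\varphi(Z)$.

Given an open interval $I$ and a map $\lambda:I\to G$, call $h\in G$ a \emph{symmetry} of $\lambda$ if
\begin{equation}\label{eq:sym}
\lambda(hx)^{-1}\lambda(hy)=\lambda(x)^{-1}\lambda(y)\qquad\text{whenever }x,y,hx,hy\in I .
\end{equation}

\begin{lemma}\label{lem:equation}
Let $\lambda:I\to G$ be continuous, with $\lambda(x_0)=\id$. Suppose that every value of $\lambda$ is a symmetry of $\lambda$. Then there are a flow $(h_s)$ and $r\in\RR$ such that $I$ is contained in the orbit of $x_0$, and $\lambda(h_sx_0)=h_{rs}$ whenever $h_sx_0\in I$.
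\end{lemma}

\begin{proof}
If $\lambda$ is constant, take the translations and $r=0$. Assume that it is not.

The inverse of a symmetry $h$ is a symmetry. So is $h^n$: the sequence $x,hx,\dots,h^nx$ is monotone, and hence lies in $I$ if its ends do. The set of symmetries is closed in $G$, because $I$ is open and $\lambda$ is continuous. The set $\lambda(I)$ is connected and has more than one point, so $\id$ is not isolated in it. By Lemma~\ref{lem:flow} there is a flow of symmetries.

Let $(h_s)$ be any such flow. Suppose that it fixes some $p\in I$. Then \eqref{eq:sym} with $x=p$ gives $\lambda(h_sy)=\lambda(y)$, and letting $h_sy\to p$ shows that $\lambda$ is constant. So there is no fixed point in $I$, and $I$ lies in the orbit of $x_0$. The function $\Lambda(s)=\lambda(h_sx_0)$ is continuous on an open interval containing $0$. By \eqref{eq:sym} it satisfies $\Lambda(s+s')=\Lambda(s)\Lambda(s')$ whenever all three terms are defined. Hence $\Lambda(s)=\exp(s\eta)$ for some $\eta\neq0$ in the Lie algebra of $G$.

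For small $|s|$, the map $h'_s=\exp(s\eta)$ is a value of $\lambda$. Taking powers shows that $(h'_s)$ is also a flow of symmetries. The preceding paragraph, applied to this flow, gives $\lambda(h'_sx_0)=\exp(s\eta')$. All values of $\lambda$ lie in $\exp(\RR\eta)$, so $\eta'=r\eta$ with $r\ne0$. Thus $(h_s')$ is the required flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Fix $x_0\in I$ and put $m(v)=g(v)x_0$. Since $g_2(v)^{-1}g(m(v))\to\lambda(x_0)$, we may take $g_2(v)=g(m(v))$ and $\lambda(x_0)=\id$, as in \citet[Proposition~1 of the arXiv version]{PCT}. Assumption \textbf{U} gives
\begin{equation}\label{eq:pair}
g(g(v)x_v)^{-1}g(g(v)y_v)\to\lambda(x)^{-1}\lambda(y)\qquad\text{if }x_v\to x\in I,\ y_v\to y\in I .
\end{equation}

\textbf{1st step.} We identify $\lambda$. Let $z\in I$, $h=\lambda(z)$ and $w=g(v)z$. Then $w\to\infty$, $m(v)\to\infty$, and $g(w)=g(m(v))\lambda_v$ with $\lambda_v\to h$. Suppose that $x,y,hx,hy\in I$. By \eqref{eq:pair} at the state $w$, the expression $g(g(w)x)^{-1}g(g(w)y)$ tends to $\lambda(x)^{-1}\lambda(y)$. By \eqref{eq:pair} at the state $m(v)$, it tends to $\lambda(hx)^{-1}\lambda(hy)$. So $h$ is a symmetry, and Lemma~\ref{lem:equation} applies.

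Replacing $g(v)$ by $g(v)f$ replaces $x_0$ by $f^{-1}x_0$, $h_s$ by $f^{-1}h_sf$ and $\lambda(x)$ by $f^{-1}\lambda(fx)f$. After also rescaling $s$, we may therefore assume that
\begin{equation}\label{eq:flows}
h_sx=x+s,\ x_0=0;\qquad h_sx=e^sx,\ x_0=1;\qquad\text{or}\qquad h_sx=e^{-s}x,\ x_0=-1 .
\end{equation}
In the first case $\lambda(x)y=rx+y$, and in the other two $\lambda(x)y=|x|^ry$ with $r\ne0$. Extend $\lambda$ by these formulae to the orbit $J$ of $x_0$. Every value of the extension maps $J$ onto $J$ and is a symmetry of the extension.

\textbf{2nd step.} Put $I_1=I$ and $I_{t+1}=\bigcup_{x\in I_t}\lambda(x)I$. These are open intervals with $I\subset I_t\subset J$. We show by induction that
\begin{equation}\label{eq:allt}
g_t(v)x_v\to\infty,\qquad g_{t+1}(v)^{-1}g(g_t(v)x_v)\to\lambda(x)\qquad\text{if }x_v\to x\in I_t .
\end{equation}
For $t=1$ this is \textbf{U}. Assume it for $t$, fix $x\in I_t$, and put $w=g_t(v)x$. Then $w\to\infty$ and $g(w)=g_{t+1}(v)\lambda_v$ with $\lambda_v\to\lambda(x)$. Let $y_v\to y$ and $z_v\to z$, where $y,z\in\lambda(x)I$. We have $g_{t+1}(v)y_v=g(w)\lambda_v^{-1}y_v\to\infty$. Moreover, \eqref{eq:pair} at the state $w$ gives
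\[
g(g_{t+1}(v)y_v)^{-1}g(g_{t+1}(v)z_v)\to\lambda\big(\lambda(x)^{-1}y\big)^{-1}\lambda\big(\lambda(x)^{-1}z\big)=\lambda(y)^{-1}\lambda(z).
\]
The open sets $\lambda(x)I$ cover the interval $I_{t+1}$. Hence any $z\in I_{t+1}$ can be joined to $x_0$ by finitely many points such that consecutive points lie in a common set of the cover. Multiply the corresponding limits, and use $g(g_{t+1}(v)x_0)=g_{t+2}(v)$. This gives \eqref{eq:allt} for $t+1$.

\textbf{3rd step.} Since $K(I)=1$ and $g(v)x\to\infty$ on $I$, we have $X_1\to\infty$ in probability. Let $Z_t=g_t(v)^{-1}X_t$ and $e_t=g(X_t)^{-1}X_{t+1}$, so that
\[
Z_{t+1}=g_{t+1}(v)^{-1}g(g_t(v)Z_t)\,e_t .
\]
Suppose that $(Z_1,\dots,Z_t)\wk(M_1,\dots,M_t)$ with $M_t\in I_t$ almost surely, as is true for $t=1$. By Lemma~\ref{lem:innov}, $e_t$ converges jointly with this vector to an independent $\eps_t\sim K$. Now \eqref{eq:allt} and the extended continuous mapping theorem give the same statement for $t+1$, with $M_{t+1}=\lambda(M_t)\eps_t$.
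\end{proof}

We turn to Theorem~\ref{thm:monotone}. Under \textbf{M}, Lemma~\ref{lem:innov} shows that redefining $\pi(v,\cdot)=\pi(v_*,\cdot)$ for $v<v_*$ changes none of the limits under consideration. We do so from now on. Then every power of $\pi$ is weakly continuous and stochastically non-decreasing on $\RR$. Call a norming $g$ \emph{monotone on} a compact interval $C$ if, on some half-line, each of the functions $v\mapsto g(v)x$, $x\in C$, is continuous and increases strictly to $\infty$. Lemma~\ref{lem:version} supplies such normings.

The next lemma deduces convergence of the normings from convergence in distribution.

\begin{lemma}\label{lem:main}
Assume \textbf{M} and let $i,j\ge1$. Suppose that $g_j(v)^{-1}X_j\wk K_j$ and
\[
\big(g_i(v)^{-1}X_i,\ g_{i+j}(v)^{-1}X_{i+j}\big)\wk(M_i,M_{i+j}),
\]
where $K_j$ and $M_{i+j}$ are non-degenerate and the distribution $K_i$ of $M_i$ is continuous. Put
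\[
\Phi_v(x)=\Phi_v^{i,j}(x)=g_{i+j}(v)^{-1}g_j(g_i(v)x),\qquad x\in I(K_i).
\]
\begin{enumerate}[label={\upshape(\alph*)}]
\item On each compact set, $\Phi_v$ remains bounded as $v\uparrow\infty$. There are a set $D\subset I(K_i)$ with $K_i(D)=1$ and a continuous map $\lambda:D\to\overline G$ such that $\Phi_v(x_v)\to\lambda(x)$ whenever $x_v\to x\in D$. Each point of $D$ is approached by $D$ from both sides. The pair $(M_i,M_{i+j})$ is distributed as $(M_i,\lambda(M_i)M')$, with $M'\sim K_j$ independent of $M_i$.
\item Suppose that $M_{i+j}$ is not a function of $M_i$. Then $\lambda(D)\subset G$ and
\begin{equation}\label{eq:equi}
\Phi_v(z_v)^{-1}\Phi_v(z'_v)\to\id\qquad\text{if }z_v,z_v'\to z\in I(K_i).
\end{equation}
If moreover $\lambda$ is not injective, then $\Phi_v$ converges to a fixed element of $G$, uniformly on compact sets.
\item Suppose that $M_{i+j}$ is a function of $M_i$. Then $\slp\Phi_v\to0$ uniformly on compact sets. Each $\lambda(x)$ is a constant map, and its value $\psi(x)$ is strictly increasing in $x\in D$.
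\end{enumerate}
\end{lemma}

\begin{proof}
The assertions are unchanged when the normings are replaced by equivalent ones. So we may take $g_j$ monotone on an interval $[y_0,y_1]\subset I(K_j)$ with $y_0<y_1$. Then $\Phi_v(\cdot)y_0$ and $\Phi_v(\cdot)y_1$ are non-decreasing on any given compact subset of $I(K_i)$, for large $v$. These two functions determine $\Phi_v$.

\textbf{1st step.} We prove (a). Let $Z=g_i(v)^{-1}X_i$ and $Z'=g_j(X_i)^{-1}X_{i+j}$. By Lemma~\ref{lem:innov}, $(Z,Z')\wk K_i\otimes K_j$. The variable $\Phi_v(Z)Z'=g_{i+j}(v)^{-1}X_{i+j}$ is tight. Given $x\in I(K_i)$, choose $x'<x<x''$ in $I(K_i)$ such that $K_i$ charges both $(x',x)$ and $(x,x'')$. Then
\[
\Phi_v(Z)Z'\le\Phi_v(x)y_0\ \text{ on }\{x'<Z<x,\ Z'<y_0\},
\]
\[
\Phi_v(Z)Z'\ge\Phi_v(x)y_1\ \text{ on }\{x<Z<x'',\ Z'>y_1\}.
\]
Both events have probabilities bounded away from zero. So $\Phi_v(x)y_0$ is bounded below and the larger number $\Phi_v(x)y_1$ is bounded above. By monotonicity, $\Phi_v$ is bounded on compact sets.

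By Helly's theorem, every sequence $v_n\to\infty$ has a subsequence along which $\Phi_{v_n}$ converges pointwise to a map $\lambda^*:I(K_i)\to\overline G$, with $\lambda^*(\cdot)y_0$ and $\lambda^*(\cdot)y_1$ non-decreasing. Along it, $\Phi_{v_n}(x_n)\to\lambda^*(x)$ whenever $x_n$ tends to a continuity point $x$ of $\lambda^*$. Since $K_i$ is continuous, $(M_i,M_{i+j})$ is distributed as $(M_i,\lambda^*(M_i)M')$. The distribution of $fM'$ determines $f\in\overline G$, so any two limits $\lambda^*$ agree $K_i$-almost everywhere.

Fix one limit $\lambda$. Let $D$ be the set of its continuity points $x$ such that $K_i$ charges $(x-\delta,x)$ and $(x,x+\delta)$ for all $\delta>0$. This set omits only countably many points of the support. By monotonicity, every $\lambda^*$ is continuous at each point of $D$ and agrees with $\lambda$ there. This proves (a).

\textbf{2nd step.} We transfer information from a point $x\in D$ to the rest of $I(K_i)$, including any gaps in the support. Let $C\subset I(K_i)$ be a compact interval with $x$ in its interior. Take $g_i$ monotone on a larger interval that contains $C$ in its interior. For $z\in C$ and large $v$, define $w=w(v,z)$ by $g_i(w)x=g_i(v)z$, and put
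\[
h=g_i(v)^{-1}g_i(w),\qquad k=g_{i+j}(v)^{-1}g_{i+j}(w).
\]
Then $w\to\infty$ uniformly in $z$, and
\begin{equation}\label{eq:transfer}
hx=z,\qquad \Phi_v(hy)=k\,\Phi_w(y).
\end{equation}
By Lemma~\ref{lem:version}\,(ii), $h$ stays in a compact subset of $G$, and it is close to $\id$ if $z$ is close to $x$.

We claim that $\slp k$ is bounded, uniformly in $z\in C$ and large $v$. Since $M_{i+j}$ is non-degenerate, there are $x'\le x''$ in $D$ with $\lambda(x')y_0<\lambda(x'')y_1$. Choose $\delta>0$ such that $[x-\delta,x+\delta]\subset C$ and such that $hx'$ and $hx''$ stay in a compact subset of $I(K_i)$ for $|z-x|\le\delta$. For these $z$, the right-hand side of
\[
\slp k\cdot\big(\Phi_w(x'')y_1-\Phi_w(x')y_0\big)=\Phi_v(hx'')y_1-\Phi_v(hx')y_0
\]
is bounded, and the bracket has a positive limit. So $\slp k\le c$ for some constant $c$.

For general $z\in C$, put $z_n=x+n(z-x)/N$ and $w_n=w(v,z_n)$ for $0\le n\le N$. The slopes of the maps $g_i(v)^{-1}g_i(w_n)$ have a positive lower bound that does not depend on $N$. If $N$ is a large enough constant, it follows that $w_{n+1}=w(w_n,z_n')$ with $|z_n'-x|\le\delta$. Hence $\slp k\le c^N$, as claimed.

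\textbf{3rd step.} If $\slp\lambda(x)=0$ for some $x\in D$, then $\slp\Phi_v(z)=\slp k\cdot\slp\Phi_w(x)\to0$ uniformly on $C$. By (a), $M_{i+j}$ is then a function of $M_i$. Otherwise $\lambda(D)\subset G$, and $M_{i+j}$ is not a function of $M_i$. In that case \eqref{eq:transfer} with $w=w(v,z_v)$ gives
\[
\Phi_v(z_v)^{-1}\Phi_v(z'_v)=\Phi_w(x)^{-1}\Phi_w(h^{-1}z_v').
\]
Since $h^{-1}z'_v\to x$, this proves \eqref{eq:equi}.

In either case, suppose that $\lambda(x')=\lambda(x'')$ for some $x'<x''$ in $D$. By monotonicity, $\Phi_v\to\lambda(x')$ uniformly on $[x',x'']$. Apply the 2nd step with some $x\in D\cap(x',x'')$. The interval $h[x',x'']$ contains a neighbourhood of $z$ of fixed radius. By \eqref{eq:transfer} and the bound on $\slp k$, the oscillation of $\Phi_v$ on this neighbourhood tends to zero. Hence $\Phi_v\to\lambda(x')$ uniformly on $C$. This completes (b). In case (c) it would make $M_{i+j}$ degenerate, so $\psi$ is strictly increasing.
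\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Write $I=I(K)$. By the convergence of types theorem we may take $g_1=g$. We have $K(I)=1$, and $g(v)x\to\infty$ for $x\in I$ by Lemma~\ref{lem:version}\,(i). Let $\Gamma$ be the set of all $h\in G$ for which there is a function $w(v)\to\infty$ with $g(v)^{-1}g(w(v))\to h$. It is closed under multiplication, and a diagonal argument shows that it is a closed subset of $G$. Equivalent normings have the same $\Gamma$.

\textbf{1st step: the equivalence in (i).} Theorem~\ref{thm:types} shows that (c) implies (a), and (a) clearly implies (b). Assume (b), and apply Lemma~\ref{lem:main} with $i=j=1$. If $\lambda$ is not injective, (c) follows from part (b) of that lemma. So let $\lambda$ be injective.

Let $x,y\in D$, and take $g$ monotone on an interval containing $x$. Every large $v$ equals $g(v')x$ for some $v'$, and $v'\to\infty$. For $w=g(v')y$ we get $g(v)^{-1}g(w)=\Phi_{v'}(x)^{-1}\Phi_{v'}(y)$. Therefore
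\begin{equation}\label{eq:gamma}
\lambda(x)^{-1}\lambda(y)\in\Gamma,\qquad x,y\in D.
\end{equation}
This family is closed under inversion and contains elements other than $\id$ that are arbitrarily close to $\id$. By Lemma~\ref{lem:flow}, $\Gamma$ contains a flow $(h_s)$. By Lemma~\ref{lem:version}\,(ii), an element of $\Gamma$ that fixes a point of $I$ is the identity. So $I$ lies in one orbit of the flow.

Fix $x\in D$ and let $y=h_\delta x\in D$. Suppose that $h_sx$ and $h_{s+\delta}x$ lie in $I$. Choose $w\to\infty$ with $f_v=g(v)^{-1}g(w)\to h_s$. Then
\[
\Phi_v(f_vx)^{-1}\Phi_v(f_vy)=\Phi_w(x)^{-1}\Phi_w(y)\to\lambda(x)^{-1}\lambda(y).
\]
By \eqref{eq:equi}, $\Phi_v(h_sx)^{-1}\Phi_v(h_{s+\delta}x)$ has the same limit. It follows that $\Phi_v$ converges in $G$ at every point $h_{n\delta}x\in I$, $n\in\ZZ$. Since $\delta\ne0$ can be taken arbitrarily small, $\Phi_v$ converges on a dense subset of $I$.

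The group $G$ carries a complete left-invariant metric, namely the hyperbolic metric of the half-plane. Relation \eqref{eq:equi} says that the maps $\Phi_v$ are asymptotically equicontinuous in this metric. Hence they converge uniformly on compact sets to a continuous map $I\to G$. This is (c).

\textbf{2nd step: the types in (i).} Normalize as in Theorem~\ref{thm:types}. From now on $(h_s)$ is the flow in \eqref{eq:flows}, so that $\lambda(h_sx_0)=h_{rs}$. Take $g$ monotone on a neighbourhood of $x_0$, and put $m(v)=g(v)x_0$. Then $\lambda(x)x_0$ is non-decreasing in $x$, which gives $r\ge0$.

Let $r>0$. The argument for \eqref{eq:gamma} now applies to all $x,y\in I$, so $\Gamma$ contains every $h_s$. Along any sequences $v,w\to\infty$ we have
\begin{equation}\label{eq:onepoint}
g(v)^{-1}m(w)\to h_sx_0\quad\Longrightarrow\quad g(v)^{-1}g(w)\to h_s .
\end{equation}
To see this, choose $w'\to\infty$ with $g(v)^{-1}g(w')\to h_s$. Then $g(w')^{-1}g(w)x_0\to x_0$, and Lemma~\ref{lem:version}\,(ii) gives $g(w')^{-1}g(w)\to\id$.

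Starting from a large $v_0$, define an increasing sequence by $m(v_{n+1})=g(v_n)h_1x_0$. It tends to $\infty$, since a finite limit $v$ would satisfy $g(v)x_0=g(v)h_1x_0$. By \eqref{eq:onepoint}, $g(v_n)^{-1}g(v_{n+1})\to h_1$. In type (III) the slopes $\slp g(v_n)$ would decrease geometrically. The increments $m(v_{n+1})-m(v_n)=(h_1x_0-x_0)\slp g(v_n)$ would then be summable, contrary to $m(v_n)\to\infty$. This completes (i).

\textbf{3rd step: part (ii) and the first case of (iii).} Define $S$ on $[v_n,v_{n+1}]$ by
\[
m(v)=g(v_n)\,h_{S(v)-n}\,x_0 ,
\]
and extend it to an increasing homeomorphism of $\RR$. We claim that, along any sequences $v,w\to\infty$,
\begin{equation}\label{eq:clock}
S(w)-S(v)\to s\quad\Longleftrightarrow\quad g(v)^{-1}g(w)\to h_s .
\end{equation}
By \eqref{eq:onepoint} and compactness, $h_{n-S(v)}\,g(v_n)^{-1}g(v)\to\id$ as $n\to\infty$, uniformly in $v\in[v_n,v_{n+1}]$. Combining a bounded number of these relations proves the forward implication. For the converse, let $\delta>0$ and define $w_\pm$ by $S(w_\pm)=S(v)+s\pm\delta$. The forward implication gives $m(w_-)<m(w)<m(w_+)$ eventually, so $|S(w)-S(v)-s|<\delta$ eventually.

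Assumption \textbf{U} and \eqref{eq:clock} yield
\begin{equation}\label{eq:additive}
S(g(v)x_v)-S(m(v))\to rs\qquad\text{if }x_v\to h_sx_0\in I.
\end{equation}
Hence $S(X_1)-S(m(v))$ converges in distribution, to $rM_1$ in type (I) and to $r\log M_1$ in type (II). Put $A=S\circ m\circ S^{-1}$. Apply \eqref{eq:additive} to $x_v=g(v)^{-1}m(w)$, where $S(w)=S(v)+s$. This shows that $A(y+s)-A(y)\to rs$ as $y\to\infty$, for small $|s|$ and therefore for all $s$. So (ii) holds with $T=e^S$ and $B(y)=\exp A(\log y)$.

Since $A$ is eventually monotone, we also have $A(y)/y\to r$. If $r>1$, then $S(m(v))-S(v)\to\infty$. So $S(X_1)-S(v)\to\infty$ in probability, and $\pi(v,(v,\infty))\to1$.

\textbf{4th step: the second case of (iii).} Here Lemma~\ref{lem:main}\,(c) applies with $i=j=1$. Fix $x<y$ in $D$, and take $g$ monotone on a neighbourhood of $[x,y]$. Define a new sequence $v_n\uparrow\infty$ by $g(v_{n+1})x=g(v_n)y$, and put $z_n=g(v_n)x$. By Lemma~\ref{lem:version}\,(ii), the maps $g(v_n)^{-1}g(v)$, $v\in[v_n,v_{n+1}]$, all lie in one compact subset of $G$. On the other hand,
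\[
g(z_n)^{-1}g(z_{n+1})=\Phi_{v_n}(x)^{-1}\Phi_{v_n}(y)
\]
leaves every compact set, because $\psi(x)<\psi(y)$ and $\slp\Phi_{v_n}(x)\to0$. Consequently the number of points $v_l$ in $[z_n,z_{n+1})$ tends to $\infty$. In particular $z_n>v_{n+1}$ for large $n$, and so $g(v)x>v$ for large $v$. Thus $\liminf\pi(v,(v,\infty))\ge K((x,\infty))$. Letting $x$ decrease to $\inf I$ proves (iii).

\textbf{5th step: part (iv).} We show by induction on $t$ that, with suitable normings, $M_t=M_1$ and $M_{t+1}$ is a function of $M_1$. For $t=1$ this is the hypothesis. Assume it for $t$.

By Lemma~\ref{lem:main} for $\Phi^{t,1}$, we have $M_{t+1}=\psi(M_1)$, where $\psi$ is strictly increasing on a set $D$ with $K(D)=1$. In particular the distribution $K_{t+1}$ of $M_{t+1}$ is continuous, so the lemma applies to $\Phi^{t+1,1}$ as well. Fix $x_-<x<x_+$ in $D$ and a compact interval $C=[p_0,p_1]\subset I(K_{t+1})$. Take $g$ and $g_t$ monotone on a neighbourhood of $x$. The functions
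\[
F_v(p)=\Phi_v^{t+1,1}(p)\,x
\]
are then continuous, non-decreasing and uniformly bounded on a neighbourhood of $C$, for large $v$.

Now apply Lemma~\ref{lem:main}\,(c) to $\Phi^{1,t}$. There are $y_-<y_+$ in $I$ such that $\Phi_v^{1,t}(y_-)x$ has a limit below $p_0$ and $\Phi_v^{1,t}(y_+)x$ has a limit above $p_1$. By the intermediate value theorem, for large $v$ and each $p\in C$ there is $w\in g(v)[y_-,y_+]$ with $g_t(w)x=g_{t+1}(v)p$. Uniformly in $p$, we have $w\to\infty$ and
\[
\beta:=\slp g_t(w)/\slp g_{t+1}(v)\to0 .
\]
Put $p_\pm=p+\beta(x_\pm-x)$, so that $g_{t+1}(v)p_\pm=g_t(w)x_\pm$. Put also $\kappa=\slp g_{t+1}(w)/\slp g_{t+2}(v)$. The convergence of $\Phi_w^{t,1}$ at $x$ and $x_\pm$ gives, uniformly in $p\in C$,
\begin{equation}\label{eq:increments}
F_v(p_\pm)-F_v(p)=\kappa\big(\psi(x_\pm)-\psi(x)+o(1)\big),\qquad \slp\Phi_v^{t+1,1}(p)=o(\kappa).
\end{equation}
The first relation shows that $\kappa$ is bounded. The second then shows that $\Phi^{t+1,1}$ falls under case (c) of Lemma~\ref{lem:main}. So $M_{t+2}$ is a function of $M_{t+1}$, and hence of $M_1$. Moreover, if $C$ is large enough, its interior contains points $q_1<q_2<q_3$ at which $F_v$ has strictly increasing limits.

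It remains to show that $\psi$ is affine. Let $d_\pm=(\psi(x_\pm)-\psi(x))/(x_\pm-x)>0$. For a function $F$ write
\[
R_vF(p)=\frac{F(p_+)-F(p)}{p_+-p}\bigg/\frac{F(p)-F(p_-)}{p-p_-}.
\]
By \eqref{eq:increments}, $R_vF_v\to d_+/d_-$ uniformly on $C$. If $\varphi$ is continuously differentiable with $\varphi'>0$, then $R_v\varphi\to1$ uniformly on $C$. We compare the two by touching $F_v$ with $\varphi$, as in the theory of viscosity solutions.

Choose $\varphi$ such that $\varphi(q_2)-\varphi(p_0)<\lim(F_v(q_2)-F_v(q_1))$ and such that $\varphi(q_3)-\varphi(q_2)$ exceeds the oscillation of $F_v$ on $C$ for all large $v$. Then $F_v-\varphi$ is eventually larger at $q_2$ than anywhere on $[p_0,q_1]\cup[q_3,p_1]$. So it attains its maximum over $C$ at some $p\in[q_1,q_3]$. For large $v$ the points $p_\pm$ lie in $C$, and
\[
F_v(p_+)-F_v(p)\le\varphi(p_+)-\varphi(p),\qquad F_v(p)-F_v(p_-)\ge\varphi(p)-\varphi(p_-).
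\]
Thus $R_vF_v(p)\le R_v\varphi(p)$, and $d_+\le d_-$.

Next choose $\varphi$ such that $\varphi(q_2)-\varphi(q_1)$ exceeds the oscillation and $\varphi(p_1)-\varphi(q_2)<\lim(F_v(q_3)-F_v(q_2))$. Then $F_v-\varphi$ attains its minimum over $C$ in $[q_1,q_3]$, and the reverse inequalities give $d_+\ge d_-$.

So $d_+=d_-$ for every triple in $D$, and $\psi$ is the restriction of some $f\in G$. Replacing $g_{t+1}(v)$ by $g_{t+1}(v)f$ gives $M_{t+1}=M_1$, which completes the induction.
\end{proof}

\subsection{Auxiliary arguments}\label{sec:aux}

The first lemma is the usual asymptotic independence of the innovations; compare the tail noise of \citet{CP}.

\begin{lemma}\label{lem:innov}
Suppose that $X_1\to\infty$ in probability. Then $X_i\to\infty$ in probability for every $i$. Let $Y_v$ be a random vector that is a function of $X_0,\dots,X_i$. If $Y_v\wk Y$ and $g_j(v)^{-1}X_j\wk K_j$, then $(Y_v,g_j(X_i)^{-1}X_{i+j})\wk(Y,M')$, with $M'\sim K_j$ independent of $Y$.
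\end{lemma}

\begin{proof}
The first claim follows by induction from $\Pr(X_{i+1}\le c)=\EE\,\pi(X_i,(-\infty,c])$. Let $\varphi$ be bounded and continuous. The conditional expectation of $\varphi(g_j(X_i)^{-1}X_{i+j})$ given $X_0,\dots,X_i$ equals $\bar\varphi(X_i)$, where $\bar\varphi$ is bounded and $\bar\varphi(w)\to\int\varphi\,dK_j$ as $w\to\infty$. It therefore converges to $\int\varphi\,dK_j$ in mean, which gives the second claim.
\end{proof}

The second lemma is the classical argument from the proof of the closed subgroup theorem.

\begin{lemma}\label{lem:flow}
Let $k_n\to\id$ in $G$, with $k_n\ne\id$. A closed subset of $G$ that contains all integer powers of all $k_n$ contains a flow.
\end{lemma}

\begin{proof}
The exponential map of $G$ is a homeomorphism from $\RR^2$ onto $G$. Write $k_n=\exp(\tau_n\xi_n)$ with $\|\xi_n\|=1$ and $0<\tau_n\to0$. Along a subsequence $\xi_n\to\xi$, and then $k_n^{\lfloor s/\tau_n\rfloor}\to\exp(s\xi)$ for every $s\in\RR$.
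\end{proof}

\begin{lemma}\label{lem:version}
\begin{enumerate}[label={\upshape(\roman*)}]
\item Assume \textbf{M}, and let $g_j(v)^{-1}X_j\wk K_j$ with $K_j$ non-degenerate. For each compact interval $C\subset I(K_j)$, the norming $g_j$ is equivalent to one that is monotone on $C$.
\item Let $g$ be monotone on $[p,q]$, let $v,w$ be large, and put $h=g(v)^{-1}g(w)$. For $x\in(p,q)$, the slope of $h$ lies between $(hx-p)/(x-p)$ and $(q-hx)/(q-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose two compact subintervals of $(0,1)$ over which the quantile function of $K_j$ has averages $q_-<\min C$ and $q_+>\max C$. Let $Q_\pm(v)$ be the corresponding averages of the quantile function of $X_j$ given $X_0=v$. Weak convergence implies that quantile functions converge almost everywhere, and boundedly on compact subsets of $(0,1)$. So the functions $Q_\pm$ are continuous, and $g_j(v)^{-1}Q_\pm(v)\to q_\pm$. They are also non-decreasing and tend to $\infty$.

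We have $Q_+>Q_-$ on some half-line $[v_1,\infty)$. There define $\tilde g(v)\in G$ by
\[
\tilde g(v)q_\pm=Q_\pm(v)-e^{-v}\min_{v_1\le w\le v}\big(Q_+(w)-Q_-(w)\big).
\]
The subtracted term is continuous, strictly decreasing and of smaller order than $\slp g_j(v)$. So $\tilde g$ is equivalent to $g_j$. It is monotone on $C$, because each point of $C$ is a convex combination of $q_-$ and $q_+$.

(ii) If $w\ge v$, then $hp\ge p$ and $hq\ge q$. If $w\le v$, both inequalities are reversed. Now substitute $hp=hx-(x-p)\slp h$ and $hq=hx+(q-x)\slp h$.
\end{proof}

\subsection{Proof for Section~\ref{sec:extensions}}

The chain constructed below draws a discretized copy of $\{M_t\}$ at each step and stores it in the fine structure of its state. The $t$th coordinate of the copy enters the position $t$ steps later, on a scale that dominates all copies drawn since.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
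Truncate each coordinate of $(M_1,\dots,M_n)$ to $[-n,n]$ and round it down to a multiple of $1/n$. Let $\nu_n$ be the distribution of the resulting vector, and $\Sigma_n$ its finite support. A \emph{label of level $n$} is an element $\omega=(\omega^1,\dots,\omega^n)$ of $\Sigma_n\times\Sigma_{n+1}\times\dots\times\Sigma_{2n-1}$. With $\omega^j_j$ denoting the $j$th coordinate of $\omega^j$, put
\[
x(\omega)=\sum_{j=1}^n n^{2j}\,\omega^j_j,\qquad\text{so that}\quad |x(\omega)|\le c_n:=2n^{2n+2}.
\]

We define $0=l_1<l_2<\cdots$ recursively. Given $l_n$, put $L_n=l_n+c_n$ and $y_n=L_n+c_n+1$. For the finitely many labels of level $n$, choose pairwise disjoint intervals
\[
J(\omega)\subset[L_n+x(\omega),\,L_n+x(\omega)+1]\subset[l_n,y_n]
\]
of a common length $\delta_n\in(0,1)$. Set $l_{n+1}=y_n+\log(1/\delta_n)$. Give the points of $J(\omega)$ the label $\omega$. Give all remaining points of $[l_n,l_{n+1})$ one fixed label of level $n$.

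From a point with label $\omega$ of level $n+1$, the chain draws $Z\sim\nu_n$ and moves to a uniform point of $J(Z,\omega^1,\dots,\omega^{n-1})$. This defines $\pi(v,\cdot)$ for $v\ge l_2$. Let $F$ be the standard exponential distribution, and put $\mu=\int_{[l_2,\infty)}\pi(v,\cdot)\,F(dv)$. The measure $\mu$ is concentrated on the intervals $[l_n,y_n]$. On $[l_n,y_n]$ it has a density bounded by $e^{-l_{n+1}}/\delta_n=e^{-y_n}$. Hence $\mu\le F$. For $v<l_2$ put $\pi(v,\cdot)=(F-\mu)/(1-e^{-l_2})$. This is a probability measure, and $F\pi=F$.

Fix $t$, and start the chain from a point $v$ with label $\omega$ of level $n+t$, where $n\ge t$. Let $Z^{(1)},Z^{(2)},\dots$ be the successive draws. The label of $X_t$ is $(Z^{(t)},\dots,Z^{(1)},\omega^1,\dots,\omega^{n-t})$. Define
\[
a_t(v)=L_n+\sum_{j=t+1}^n n^{2j}\,\omega_j^{j-t},\qquad b_t(v)=n^{2t}.
\]
All coordinates of the label are bounded by $2n$, so
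\[
\bigg|\frac{X_t-a_t(v)}{b_t(v)}-Z^{(1)}_t\bigg|\le\frac{1+2(t-1)n^{2t-1}}{n^{2t}}\to0 .
\]
The first draw $Z^{(1)}$ is the same for all $t$, and its finite-dimensional distributions converge to those of $\{M_t\}$. This proves \eqref{eq:tail}. Finally, $a_t(v)+b_t(v)x\ge l_n$ whenever $|x|\le2n$, so $g_t(v)x\to\infty$ for every $x$.
\end{proof}

\end{document}
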